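# The sharp range of compact Sobolev embeddings under symmetry on noncompact manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a compact group of isometries of a complete noncompact $m$-manifold, and let $k$ be the least dimension of an orbit. Assume lower bounds either on Ricci curvature and injectivity radius, or on sectional curvature and the volume of unit balls. We prove that the $G$-invariant functions in $W^{1,p}$ embed compactly into $L^q$ if and only if the identity component of $G$ is coercive and $0<1/p-1/q<1/(m-k)$. The main tool is a lower bound for the size of orbits that is independent of the group. Under lower bounds on Ricci curvature and volume alone, we show that this criterion holds up to $1/p-1/q=1/(m-1)$ for finite $q$, and can fail beyond that value.

## 1. Introduction

Throughout, $M$ is a complete connected Riemannian manifold of dimension $m\ge2$, and $G$ is a compact subgroup of its isometry group, with identity component $G^0$. We write $|A|$ for volume and $W^{1,p}_G(M)$ for the $G$-invariant functions in $W^{1,p}(M)$. For $1\le p<\infty$ and $1\le q\le\infty$ we study the embedding
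$$W^{1,p}_G(M)\hookrightarrow L^q(M).\tag{E}$$
Put
$$\sigma=\frac1p-\frac1q,\qquad k=\min_{x\in M}\dim Gx .$$
If $M$ is noncompact, every orbit has dimension less than $m$. A group is *coercive* if the diameter of the orbit of $x$ tends to infinity as $x\to\infty$. We use the following hypotheses, with positive constants $K,v,\iota$.

- **(M1)** $\mathrm{Ric}\ge -K$.
- **(M2)** $|B(x,1)|\ge v$ for all $x$.
- **(H1)** $\mathrm{Ric}\ge-K$, and the injectivity radius is at least $\iota$.
- **(H2)** The sectional curvature is at least $-K$, and (M2) holds.

Each of (H1) and (H2) implies (M1) and (M2) with controlled constants.

### Known results

Skrzypczak and Tintarev [ST, §4] proved that under (M1) and (M2), the embedding (E) is compact if $G$ is connected and coercive, $1<p<m$, and $0<\sigma<1/m$. They proved that coercivity is necessary under (H1).

Farkas, Kristály and Mester [FKM] extended this equivalence, under (H1) and for connected $G$, to $p=m<q<\infty$ and to $p>m$, $q=\infty$. They also treated Hadamard manifolds, where $k=0$. All these exponents satisfy $\sigma<1/m$. Versions on metric measure spaces, in terms of packing numbers of orbits, are due to Górka [Gó] and Dymek [D].

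For *compact* $M$, Hebey and Vaugon [HV] showed that the critical value of $\sigma$ improves from $1/m$ to $1/(m-k)$. See [GGP, TY] for later results on compact spaces. The noncompact theorems of Hebey and Vaugon require additional assumptions on the geometry of the action; see [H, Theorems 9.5 and 9.6].

### New results

**Theorem A.** *Let $M$ be noncompact and satisfy (H1) or (H2), and let $G$ be any compact group of isometries.*

1. *(E) is compact if and only if $G^0$ is coercive and $0<\sigma<\frac1{m-k}$.*
2. *For $q<\infty$, (E) is bounded if and only if $0\le\sigma\le\frac1{m-k}$. Its norm is then bounded in terms of $m,p,q,K$ and $\iota$ or $v$, independently of $G$.*

Part 1 decides compactness for every pair $(p,q)$. When $k\ge1$, the compact range includes the usual critical Sobolev exponent and a supercritical interval. The example $G=\{\pm\mathrm{id}\}$ on $\mathbb R^m$ shows why $G^0$ appears in place of $G$.

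Let $n(x,r)$ be the largest number of points of $Gx$ with mutual distances at least $2r$. Theorem A rests on the following estimate.

**Theorem B.** *Under (H1) or (H2) there is $c>0$, depending only on $m,K$ and $\iota$ or $v$, such that*
$$n(x,r)\ge c\,r^{-k}\qquad(x\in M,\ 0<r\le1).$$

For a fixed action on a compact set this is elementary. The content is the uniformity: orbits cannot degenerate at infinity to sets of dimension less than $k$.

Next we determine how far the criterion extends under the hypotheses of [ST].

**Theorem C.**

1. *Let $M$ be noncompact and satisfy (M1) and (M2). Then the equivalence in Theorem A(1) holds for $\sigma\le\frac1{m-1}$ if $q<\infty$, and for $\sigma<\frac1{m-1}$ if $q=\infty$.*
2. *For every $k\ge2$ and $m\ge3k+3$ there are a noncompact $M$ satisfying (M1) and (M2) and a connected coercive $G$ with least orbit dimension $k$, such that (E) is not even bounded for any $\sigma>\frac1{m-1}$.*

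In particular, the converse in [ST] needs no assumption on the injectivity radius.

The analytic input is a criterion that needs only (M1). Put
$$V(x,r)=|\{y:d(y,Gx)<r\}|,\qquad \Theta(x,r)=r\,V(x,r)^{-\sigma},\qquad\theta(\rho)=\sup_{x\in M,\ 0<r\le\rho}\Theta(x,r).$$

**Theorem D.** *Let $M$ be noncompact and satisfy (M1).*

1. *If $p<q<\infty$, then (E) is bounded if and only if $\theta(1)<\infty$, and its norm is comparable to $\theta(1)$. It is compact if and only if $\theta(\rho)\to0$ as $\rho\to0$ and $V(x,1)\to\infty$ as $x\to\infty$.*
2. *If $q=p$, then (E) is not compact. If $q<p$, then boundedness and compactness are both equivalent to $|M|<\infty$.*

Theorem D adapts to tubes the known relation between Sobolev inequalities and volumes of balls [BCLS, AGH, BK], and its proof uses standard methods. The main new work is Theorem B and the example in Theorem C.

## 2. Tube volumes: proof of Theorem D

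In this section $M$ is noncompact and satisfies (M1), radii lie in $(0,1]$, and constants depend on $m,K,p,q$.

Take $n(x,r)$ points of $Gx$ that are $2r$-separated. The $r$-balls about them are disjoint $G$-translates of $B(x,r)$. The $4r$-balls about them cover the $2r$-neighbourhood of $Gx$. By the Bishop–Gromov inequality,
$$V(x,r)\asymp n(x,r)|B(x,r)|,\qquad V(x,2r)\le CV(x,r).\tag{2.1}$$

Let $A_ru(x)$ be the mean of $u$ over $B(x,r)$. For invariant $u$ we have $n(x,r)\int_{B(x,r)}|u|^p\le\|u\|_p^p$. Hence
$$|A_ru(x)|\le CV(x,r)^{-1/p}\|u\|_p.\tag{2.2}$$

Buser's inequality [Bu] states that $\int_B|u-u_B|\le Cr\int_B|\nabla u|$ on balls $B$ of radius $r\le1$. It gives $|A_ru-A_{r/2}u|\le CrA_r|\nabla u|$. Summing at Lebesgue points, we get
$$|u-A_ru|\le C\sum_{i\ge0}2^{-i}r\,A_{2^{-i}r}|\nabla u|\quad\text{a.e.}\tag{2.3}$$
The operators $A_r$ are uniformly bounded on $L^p$, by volume doubling and Fubini's theorem. Thus
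$$\|u-A_ru\|_p\le Cr\|\nabla u\|_p.\tag{2.4}$$

**Lemma 2.1.** *For $1\le q\le\infty$, the norm of (E) is at least $c\,\theta(1)$. If (E) is compact, then $\Theta(x_j,r_j)\to0$ whenever $r_j\to0$ or $x_j\to\infty$.*

*Proof.* The invariant function $u=(r-d(\cdot,Gx))_+$ satisfies
$$\|u\|_{W^{1,p}}\le2V(x,r)^{1/p},\qquad \|u\|_q\ge\tfrac r2V(x,r/2)^{1/q}.$$
By (2.1), $\|u\|_q/\|u\|_{W^{1,p}}\ge c\,\Theta(x,r)$.

For the second claim, pass to subsequences along which either $x_j\to\infty$, or $x_j\to x$ and $r_j\to0$. Orbits are null sets, so the corresponding functions, normalized in $W^{1,p}$, tend to $0$ almost everywhere. Compactness forces them to tend to $0$ in $L^q$. ∎

**Lemma 2.2.** *If $p<q<\infty$, $0<\rho\le1$ and $\theta=\theta(\rho)<\infty$, then*
$$\|u\|_q\le C\theta\,\big(\|\nabla u\|_p+\rho^{-1}\|u\|_p\big)\qquad(u\in W_G^{1,p}).$$

*Proof.* Write $\mathcal E(u)=\|\nabla u\|_p^p+\rho^{-p}\|u\|_p^p$. First suppose that $\mu=|\{u\ne0\}|$ is finite and positive. For $r\le\rho$, (2.2) and (2.4) give
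$$\|u\|_p\le Cr\|\nabla u\|_p+C(\theta\mu^\sigma/r)^{1/(\sigma p)}\|u\|_p .$$
Choose $r=C_1\theta\mu^\sigma$ so that the last coefficient is $1/2$. If $r\le\rho$, absorb the last term. Otherwise use $\|u\|_p\le(r/\rho)\|u\|_p$. In both cases
$$\|u\|_p^p\le C\theta^p\mu^{1-p/q}\mathcal E(u).\tag{2.5}$$

Now use the truncation method (see [BCLS]). By monotone convergence we may assume $u$ is bounded. For $i\in\mathbb Z$ put
$$u_i=\min\{(|u|-2^i)_+,2^i\},\qquad a_i=2^{iq}|\{|u|>2^i\}|.$$
Then $S=\sum a_i\asymp\|u\|_q^q<\infty$ and $\sum\mathcal E(u_i)\le\mathcal E(u)$. Applying (2.5) to $u_i$ gives $a_{i+1}\le C\theta^pa_i^{1-p/q}\mathcal E(u_i)$. Summation yields $S\le C\theta^pS^{1-p/q}\mathcal E(u)$, which is the claim. ∎

**Proof of Theorem D.** (1) The two lemmas give everything except sufficiency for compactness. By the local Rellich theorem, and by taking differences of terms, it suffices to prove the following: if $\|u_j\|_{W^{1,p}}\le1$, $u_j$ is invariant, and $u_j\to0$ in $L^1_{\rm loc}$, then $u_j\to0$ in $L^q$.

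Fix $r$. Then $A_ru_j\to0$ locally uniformly. By (2.1), $V(x,r)\to\infty$ as $x\to\infty$. So (2.2) gives
$$\|A_ru_j\|_\infty\to0.\tag{2.6}$$
By (2.4), $\limsup_j|\{|u_j|>\varepsilon\}|\le C(r/\varepsilon)^p$ for every $r$. Hence these measures tend to $0$.

Put $v_j=(|u_j|-\varepsilon)_+$. Since $(u_j)$ is bounded in $L^q$ by Lemma 2.2, Hölder's inequality gives $\|v_j\|_p\to0$. Lemma 2.2 then gives $\limsup\|v_j\|_q\le C\theta(\rho)$ for every small $\rho$, so $\|v_j\|_q\to0$. Finally, $\int\min(|u_j|,\varepsilon)^q\le\varepsilon^{q-p}$. Letting $\varepsilon\to0$ finishes the proof.

(2) If $q=p$, then $\Theta(x,1)=1$, and Lemma 2.1 applies.

Let $q<p$. If $|M|<\infty$, compactness follows from the local Rellich theorem and Hölder's inequality outside large balls.

If $|M|=\infty$, let $\Omega_R$ be the $R$-neighbourhood of a fixed orbit, with $R\ge2$. The unit balls about a maximal $2$-separated subset of $\Omega_{R-1}$ are disjoint and lie in $\Omega_R$. The concentric balls of radius $5$ cover $\Omega_{R+1}$. Thus $|\Omega_{R+1}|\le C|\Omega_R|$. For $u=(1-d(\cdot,\Omega_R))_+$ we obtain $\|u\|_q/\|u\|_{W^{1,p}}\ge c|\Omega_R|^{-\sigma}\to\infty$. ∎

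**Corollary 2.3.** *Suppose $\nu>0$ and $V(x,r)\ge cr^\nu$ for all $x$ and $r\le1$. Then (E) is bounded for $0\le\sigma\le1/\nu$, $q<\infty$. If also $V(x,1)\to\infty$ as $x\to\infty$, then (E) is compact for $0<\sigma<1/\nu$, including $q=\infty$.*

*Proof.* For $q<\infty$ use Theorem D. For $q=\infty$ we have $p>\nu$. Applying (2.2) to $|\nabla u|$ in (2.3) gives $\|u-A_ru\|_\infty\le Cr^{1-\nu/p}\|\nabla u\|_p$. Combine this with (2.6) and let $r\to0$. ∎

## 3. Cubes in orbits

Theorem B is trivial for $k=0$, so assume $k\ge1$ in Sections 3–5. Let $Q=[0,1]^k$, with opposite faces $Q_i^0,Q_i^1$. For continuous $F:Q\to M$ set
$$\operatorname{sep}F=\min_i\operatorname{dist}\big(F(Q_i^0),F(Q_i^1)\big).$$
Define the *width* of the orbit of $x$ by
$$w(x)=\sup\{\operatorname{sep}(t\mapsto f(t)x):\ f:Q\to G\text{ continuous}\}.$$

We use the Poincaré–Miranda theorem: a continuous map $\Psi:Q\to\mathbb R^k$ has a zero if, for every $i$, its $i$th coordinate is nonpositive on $Q_i^0$ and nonnegative on $Q_i^1$. In this section $\mathbb R^k$ carries the maximum norm. As in Besicovitch's cube lemma, we associate with $F$ the $1$-Lipschitz map
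$$\psi:M\to\mathbb R^k,\qquad\psi_i(z)=d(z,F(Q_i^0)).$$

**Lemma 3.1.** *The function $w$ is finite, positive and $2$-Lipschitz, and $n(x,r)\ge(w(x)/4r)^k$.*

*Proof.* Finiteness and the Lipschitz bound hold because $G$ is compact and acts by isometries.

Choose $\xi_1,\dots,\xi_k$ in the Lie algebra of $G$ whose Killing fields are independent at $x$. For small $\varepsilon$, the map $t\mapsto\exp(\varepsilon\sum t_i\xi_i)x$ is injective on $Q$. So $w(x)>0$.

If $F:Q\to Gx$ has separation $s$, then $\psi(Gx)\supset[0,s]^k$ by Poincaré–Miranda. Since $Gx$ is covered by $n(x,r)$ balls of radius $2r$, comparison of volumes in $\mathbb R^k$ gives $s^k\le n(x,r)(4r)^k$. ∎

It therefore suffices to bound $w$ from below. A cube may have very large diameter compared with its separation, so we need to localize. The next lemma is in the spirit of the Federer–Fleming deformation and of local-to-global theorems for Urysohn width (see [P]).

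**Lemma 3.2.** *For every $\Lambda\ge1$ there is a finite set $T=T(m,k,\Lambda)\subset(0,1)$ with the following property. Suppose $\mathrm{Ric}\ge-1$ and $F:Q\to M$ has $\operatorname{sep}F\ge1$. Then there are $\tau\in T$ and a path-connected set $U\subset Q$ such that $\operatorname{diam}F(U)\le4$, and $F(U)$ cannot be covered by at most $\Lambda\tau^{1-k}$ balls of radius $\tau$.*

*Proof.* By Bishop–Gromov and greedy colouring, a maximal $1$-separated subset of $M$ is a union of $5$-separated sets $Z_1,\dots,Z_N$, with $N=N(m)$. Put
$$\chi_c=\min\{1,(2-d(\cdot,Z_c))_+\},$$
with $\chi_c=0$ if $Z_c$ is empty. These functions are $1$-Lipschitz, and at every point at least one of them equals $1$.

Define parameters recursively, starting with $\eta_1=1/4$. Given $\eta_c$ and $P_c=\prod_{b<c}\#S_b$, choose $\tau_c\in(0,\eta_c)$ so small that
$$(\eta_c/7\tau_c)^k>P_c\Lambda\tau_c^{1-k}.$$
Then put $S_c=(7\tau_c\mathbb Z)^k\cap[0,\eta_c]^k$ and $\eta_{c+1}=\tau_c/4$. We have
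$$\#S_c>P_c\Lambda\tau_c^{1-k},\qquad\sum_c\eta_c\le\tfrac13,\qquad\sum_{b>c}\eta_b\le\tfrac{\tau_c}3.\tag{3.1}$$
Let $T=\{\tau_1,\dots,\tau_N\}$, and suppose the conclusion fails for $F$.

Starting from $\Psi_0=\psi\circ F-(\frac12,\dots,\frac12)$, we construct maps
$$\Psi_c=\Psi_{c-1}-(\chi_c\circ F)\,a_c.$$
Here $a_c:Q\to S_c$ will be constant on each component of the relatively open set $\{\chi_c\circ F>0\}$, and zero elsewhere. Any such choice makes $\Psi_c$ continuous.

Let $U$ be one of these components. It is path-connected, and $F(U)$ lies in a single ball of radius $2$. By assumption, $F(U)$ is covered by at most $\Lambda\tau_c^{1-k}$ balls of radius $\tau_c$. The set $\Psi_{c-1}(U)$ lies in the union of the images of $F(U)$ under the $P_c$ maps
$$\psi-(\tfrac12,\dots,\tfrac12)-\sum_{b<c}\chi_b\alpha_b,\qquad\alpha_b\in S_b.$$
Each of these maps is $2$-Lipschitz. So the $\tau_c$-neighbourhood of $\Psi_{c-1}(U)$ is covered by at most $P_c\Lambda\tau_c^{1-k}$ cubes of side $6\tau_c$. Each cube contains at most one point of $S_c$. By (3.1), we can choose the value of $a_c$ on $U$ outside this neighbourhood.

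Now $|\Psi_c|\ge\tau_c$ wherever $\chi_c\circ F=1$. Since $|\Psi_N-\Psi_c|\le\tau_c/3$, the map $\Psi_N$ has no zero. But $|\Psi_N-\Psi_0|\le1/3$, so $\Psi_N$ satisfies the sign conditions of Poincaré–Miranda. This is a contradiction. ∎

## 4. Blow-up limits contain an invariant flat

Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$. The phrase "almost all $j$" refers to $\omega$.

Take $m$-manifolds that all satisfy (H1), or all satisfy (H2), with fixed constants. Multiply their distances by factors tending to infinity, and call the resulting manifolds $M_j$. Choose $y_j\in M_j$. The ultralimit $X=\lim_\omega(M_j,y_j)$ is a proper geodesic space. By Gromov's precompactness theorem it is also a pointed Gromov–Hausdorff limit of a subsequence.

**Lemma 4.1.** *The space $X$ contains an isometric copy of a Euclidean space, possibly a point, that is invariant under all isometries of $X$.*

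*Proof.* Under (H1) we use the theorem of Anderson and Cheeger [AC]. For each $\varepsilon>0$, all balls of some radius $r(m,K,\iota,\varepsilon)>0$ have coordinates in which $(1+\varepsilon)^{-1}\delta\le g\le(1+\varepsilon)\delta$. Hence $X=\mathbb R^m$.

Under (H2), $X$ is a finite-dimensional Alexandrov space of nonnegative curvature. By the splitting theorem [BBI, §10.5], $X=\mathbb R^l\times Y$, where $Y$ has nonnegative curvature and contains no line. Every line of $X$ lies in a slice $\mathbb R^l\times\{y\}$. So isometries of $X$ permute the slices and induce isometries of $Y$. It suffices to find a fixed point of $\Gamma=\operatorname{Isom}(Y)$.

We recall a standard fact about proper spaces of nonnegative curvature. If $\xi_n\to\infty$, then $d(\xi_n,y)-d(\xi_n,\cdot)$ subconverges to a $1$-Lipschitz *horofunction* $\beta$, which is convex along segments by triangle comparison. From every point there issues a ray along which $\beta$ has slope $1$, namely a limit of segments towards $\xi_n$. Each ray $\gamma$ has a horofunction with $\beta(\gamma(t))=t$.

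*Step 1: $\Gamma$ is compact.* (Compare [CG].) Otherwise, by Arzelà–Ascoli, there are $y\in Y$ and $g_n\in\Gamma$ with $\ell_n=d(y,g_ny)\to\infty$. Unit-speed segments $\gamma_n$ from $y$ to $g_ny$ subconverge to a ray. Let $\beta$ be its horofunction.

By convexity, the slope of $\beta\circ\gamma_n$ on $[1,\ell_n]$ is at least $\beta(\gamma_n(1))=1-o(1)$. Prolong $\gamma_n$ by a ray on which $\beta$ has slope $1$. Then
$$d(\gamma_n(s),\gamma_n(t))\ge(1-o(1))|s-t|\qquad(s,t\ge1).$$
So the curves $g_n^{-1}\gamma_n(\ell_n+\cdot)$ subconverge to a line in $Y$, a contradiction.

*Step 2: on every nontrivial segment $[a,b]\subset X$, some horofunction of $X$ is nonconstant.* Let $x=\lim_\omega x_j$ be the midpoint, and identify $T_{x_j}M_j$ with $\mathbb R^m$. For each $\xi\in X$ choose a representing sequence $(\xi_j)$ and shortest vectors $v_j$ with $\exp_{x_j}v_j=\xi_j$. Put $L\xi=\lim_\omega v_j$. The lower curvature bounds of $M_j$ tend to $0$, so Toponogov's hinge theorem gives
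$$|L\xi|=d(x,\xi),\qquad |L\xi-L\eta|\ge d(\xi,\eta).$$
In particular, $La=-Lb=:u\ne0$.

By (M2) and Bishop–Gromov, for all $R>0$ and $\varepsilon\in(0,1)$, the ball $\bar B(x,R)$ contains an $\varepsilon R$-separated set of at least $c\varepsilon^{-m}$ points. Here $c$ is independent of $R$ and $\varepsilon$.

Suppose $\langle L\xi,u\rangle=o(|L\xi|)$ as $\xi\to\infty$. Then for large $R$ the map $L$ sends this ball into the slab
$$\{z:|z|\le R,\ |\langle z,u\rangle|\le\varepsilon R|u|\}.$$
An $\varepsilon R$-separated subset of the slab has at most $C\varepsilon^{1-m}$ points. This is a contradiction for small $\varepsilon$.

Hence, after possibly exchanging $a$ and $b$, there are $\xi_n\to\infty$ with $L\xi_n/|L\xi_n|\to e$ and $\langle e,u\rangle>0$. An associated horofunction satisfies
$$\beta(a)-\beta(x)\ge\lim_n\big(|L\xi_n|-|L\xi_n-u|\big)=\langle e,u\rangle>0.$$

*Step 3: a fixed point.* Fix $y\in Y$. Let $(\beta_i)$ be dense, for locally uniform convergence, in the set of convex $1$-Lipschitz functions on $Y$ that vanish at $y$. Put $\Phi=\sum_i2^{-i}e^{\beta_i}$.

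By Step 2, applied in $\{0\}\times Y$, on each nontrivial segment some $\beta_i$ is nonconstant. So the continuous function $\Phi$ is strictly midpoint convex.

It is also proper. Otherwise, by convexity, some sublevel set would contain a ray $\gamma$ from $y$. Approximating the horofunction of $\gamma$, we find $i$ with $\beta_i(\gamma(1))>0$. Then $\beta_i(\gamma(t))\to\infty$ by convexity, which is impossible.

The average of $\Phi$ over the compact group $\Gamma$ is therefore proper, strictly midpoint convex and invariant. Its unique minimum point is fixed by $\Gamma$. ∎

## 5. Proof of Theorem B

Keep the setting of Section 4, and let $G_j$ be compact groups of isometries of $M_j$. We use a variant of equivariant convergence [FY] that retains only elements joined to the identity by paths of bounded displacement.

### 5.1. The limit group

A sequence $f=(f_j)$ of continuous maps $f_j:[0,1]^a\to G_j$ is *admissible* if
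$$f_j(0)=e,\qquad\sup_{j,t}d(f_j(t)y_j,y_j)<\infty.$$
No equicontinuity is required. Admissibility is preserved by pointwise products and inverses. So the endpoints $(\gamma_j(1))_j$ of admissible paths form a group $\mathcal G$, which acts isometrically on $X$. If $f$ is admissible and $\mathbf t=(t_j)$ is any sequence of parameters, then $f(\mathbf t):=(f_j(t_j))_j$ belongs to $\mathcal G$.

Let $E$ be a Euclidean space. Regard affine maps of $E$ as matrices, with a fixed norm. Call a homomorphism $\rho:\mathcal G\to\operatorname{Isom}(E)$ *regular* if there are continuous maps $\rho_j$ from $G_j$ to the space of affine maps of $E$ such that
$$\rho((g_j))=\lim\nolimits_\omega\rho_j(g_j)\qquad\text{for all }(g_j)\in\mathcal G.$$
We record three facts.

**(a)** The action on any $\mathcal G$-invariant Euclidean subspace $E\subset X$ is regular.

Indeed, let $e_0$ be its origin and $e_1,\dots,e_l$ an orthonormal basis, and write $e_i=\lim_\omega e_{i,j}$. The coordinates of $z\in E$ are $\frac12(1+d(z,e_0)^2-d(z,e_i)^2)$. The same formula with the points $e_{i,j}$ defines a continuous map $\pi_j:M_j\to E$. Let $\rho_j(g)$ be the affine map sending $e_i$ to $\pi_j(ge_{i,j})$ for $0\le i\le l$.

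**(b)** If $\rho$ is regular and a linear subspace $W$ is preserved by all its linear parts, then the induced action on $E/W\cong W^\perp$ is regular. To see this, restrict $\rho_j(g)$ to $W^\perp$ and project orthogonally.

**(c)** If $\rho$ is regular and $f$ is admissible, then $\sup_{\mathbf t}\|\rho(f(\mathbf t))\|<\infty$. The supremum is attained by choosing $t_j$ to maximize $\|\rho_j(f_j(t))\|$.

Call a continuous path $h:[0,1]\to\operatorname{Isom}(E)$ *liftable* if for every $\varepsilon>0$ there is an admissible path $\gamma$ with
$$\|\rho(\gamma(\mathbf t))-h(\lim\nolimits_\omega t_j)\|\le\varepsilon\qquad\text{for all }\mathbf t.$$
Call $\rho$ *minimal* if $E$ has no nonempty proper invariant affine subspace. The first part of the next proof adapts an idea from Goto's proof [Go] of Yamabe's theorem on arcwise connected subgroups.

**Lemma 5.1.** *Let $\rho$ be regular and minimal, with $\dim E\ge1$. The vectors $b$ for which the translation path $t\mapsto(x\mapsto x+tb)$ is liftable form a nonzero linear subspace $W$, preserved by the linear parts of $\rho$.*

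*Proof.* Liftable paths are closed under pointwise products, inverses, uniform limits, reparametrizations $t\mapsto\lambda t$ with $0\le\lambda\le1$, and conjugation by $\rho(\mathcal G)$. Let $\mathfrak n$ be the set of Killing fields $\xi$ of $E$ for which $t\mapsto\exp(t\xi)$ is liftable. By these properties and the Lie product formula, $\mathfrak n$ is a $\rho(\mathcal G)$-invariant vector space. The set $W$ consists of its constant fields. It remains to prove $W\neq0$.

We first show $\mathfrak n\ne0$. By minimality, some admissible path $\gamma$ has $\rho(\gamma(\mathbf 1))\ne\mathrm{id}$. Fix a large integer $N$. For almost all $j$, the continuous function $\|\rho_j(\gamma_j(t))-\mathrm{id}\|$ starts below $1/N$ and ends above $1/N$. Stop $\gamma_j$ when this function first equals $1/N$, and reparametrize. This gives an admissible path $\alpha$ with
$$\|\rho(\alpha(\mathbf t))-\mathrm{id}\|\le1/N\quad\text{for all }\mathbf t,$$
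with equality at $\mathbf t=\mathbf 1$. Thus $\rho(\alpha(\mathbf 1))=\exp(\xi_N/N)$, where $\|\xi_N\|\to1$ as $N\to\infty$.

Consider the paths
$$t\mapsto\alpha_j(1)^i\alpha_j(Nt-i),\qquad \tfrac iN\le t\le\tfrac{i+1}N,\quad 0\le i<N.$$
They form an admissible path, whose image under $\rho$ approximates $\exp(t\xi_N)$ within $O(1/N)$. So any limit point of $(\xi_N)$ is a nonzero element of $\mathfrak n$.

Now suppose $W=0$. Then a field $\xi(x)=Ax+b$ in $\mathfrak n$ is determined by $A$. The Hilbert–Schmidt norm of $A$ therefore defines an invariant inner product on $\mathfrak n$. For an orthonormal basis $(\xi_i)$, the function $x\mapsto\sum_i|\xi_i(x)|^2$ is an invariant, nonnegative, nonconstant quadratic polynomial. Its minimum set is a nonempty proper invariant affine subspace. This contradicts minimality. ∎

**Lemma 5.2.** *Let $\rho$ be regular and minimal, with $l=\dim E\ge1$. For every $o\in E$ and $R>0$ there is an admissible $f$ on $[0,1]^l$ such that*
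$$|\rho(f(\mathbf s))o-\rho(f(\mathbf t))o|\ge R$$
*whenever the sequences $\mathbf s$ and $\mathbf t$ lie in opposite faces.*

*Proof.* We use induction on $l$. Let $W$ be as in Lemma 5.1, with orthonormal basis $b_1,\dots,b_a$. The action on $E/W$ is regular and minimal. If $a<l$, induction gives an admissible $f'$ on $[0,1]^{l-a}$ with separation $R+1$ at the image of $o$ in $E/W$. If $a=l$, take $f'=e$.

By (c), $D=\sup_{\mathbf t}|\rho(f'(\mathbf t))o-o|$ is finite. Put $S=R+1+2D$. Choose admissible paths $\gamma_i$ approximating translation by $tSb_i$, and set
$$f(s,t)=\gamma_1(s_1)\cdots\gamma_a(s_a)f'(t).$$
If the approximations are close enough, then $\rho(f(\mathbf s,\mathbf t))o$ is always within $1/2$ of
$$S\sum_i\big(\lim\nolimits_\omega s_{i,j}\big)b_i+\rho(f'(\mathbf t))o.$$
On opposite $s_i$-faces, these model points differ by at least $S-2D=R+1$ in the direction $b_i$. On opposite $t$-faces, they differ by at least $R+1$ modulo $W$. ∎

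### 5.2. The uniform lower bound for the width

By Lemma 3.1, it suffices to prove $w\ge c>0$, with $c$ depending only on $m,k$ and the constants in (H1) or (H2). The dependence on $k$ is harmless, since $k\le m$.

Suppose this fails. Then there are manifolds and groups with the same parameters, and points $x_j$, such that $w_j(x_j)\to0$. Let $y_j$ minimize the proper continuous function $w_j+d(\cdot,x_j)/j$. Then
$$0<w_j(y_j)\le w_j(x_j),\qquad w_j(z)\ge w_j(y_j)-d(z,y_j)/j\quad\text{for all }z.$$
Multiply distances by $2/w_j(y_j)\to\infty$. In the rescaled manifolds $M_j$,
$$w_j(y_j)=2,\qquad w_j(z)\ge2-d(z,y_j)/j.\tag{5.1}$$

By Lemma 4.1, $X$ contains a $\mathcal G$-invariant Euclidean subspace. Choose one, $E$, of least dimension $l$. The action on $E$ is regular and minimal. Fix $z=\lim_\omega z_j\in E$, with $d(z_j,y_j)\le D$ for all $j$.

**Case $l\ge k$.** Apply Lemma 5.2 with $o=z$ and $R=2D+3$, and restrict $f$ to $[0,1]^k\times\{0\}$. By choosing parameters that realize the distances between opposite faces, we get
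$$\lim\nolimits_\omega\operatorname{sep}(t\mapsto f_j(t)z_j)\ge2D+3.$$
Hence $w_j(y_j)\ge w_j(z_j)-2D>2$ for almost all $j$. This contradicts (5.1).

**Case $l<k$.** Choose $\Lambda$ so that, for every $\tau\in(0,1)$, the set $E\cap\bar B(z,4)$ is covered by at most $\Lambda\tau^{1-k}$ balls of radius $\tau/2$.

For large $j$ we have $\mathrm{Ric}_{M_j}\ge-1$ and, by (5.1), $w_j(z_j)>1$. Choose $f_j:Q\to G_j$ with $\operatorname{sep}(t\mapsto f_j(t)z_j)\ge1$. Lemma 3.2 supplies $U_j$ and $\tau_j\in T$. Since $T$ is finite, $\tau_j$ equals a fixed $\tau$ for almost all $j$. Pick $t_j\in U_j$ and put
$$C_j=f_j(t_j)^{-1}f_j(U_j)z_j.$$
For almost all $j$, the set $C_j$ cannot be covered by at most $\Lambda\tau^{1-k}$ balls of radius $\tau$.

Since $U_j$ is path-connected, each element of $f_j(t_j)^{-1}f_j(U_j)$ is joined to $e$ through elements that move $z_j$ by at most $4$. These move $y_j$ by at most $4+2D$. So every sequence of such elements belongs to $\mathcal G$. By invariance of $E$, every sequence $c_j\in C_j$ has its ultralimit in $E\cap\bar B(z,4)$.

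Cover this last set by at most $\Lambda\tau^{1-k}$ balls $B(p_i,\tau/2)$, and write $p_i=\lim_\omega p_{i,j}$. For almost all $j$ there is $c_j\in C_j$ outside all the balls $B(p_{i,j},\tau)$. Its ultralimit has distance at least $\tau$ from every $p_i$. This is a contradiction, and Theorem B is proved. ∎

## 6. Proofs of Theorems A and C(1)

Assume (M1) and (M2). Then $|M|=\infty$, and $|B(x,r)|\asymp r^m$ for $r\le1$. By (2.1),
$$V(x,r)\asymp r^mn(x,r).\tag{6.1}$$
Put $\delta(x)=\operatorname{diam}G^0x$, a continuous function. The orbit $G^0x$ is connected and homogeneous, so it contains points at every distance in $[0,\delta(x)]$ from $x$. Therefore
$$n(x,r)\ge\frac{\delta(x)}{2r}.\tag{6.2}$$
Also $V(x,1)\le[G:G^0]\,|B(x,\delta(x)+1)|$, and the index is finite because $G$ is a compact Lie group. By Bishop's volume bound, (6.1) and (6.2),
$$V(x,1)\to\infty\text{ as }x\to\infty\quad\Longleftrightarrow\quad G^0\text{ is coercive}.\tag{6.3}$$

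**Necessity in both theorems.** By Theorem D(2), boundedness requires $\sigma\ge0$ and compactness requires $\sigma>0$. At an orbit $Gx$ of dimension $k$ we have $V(x,r)\le C_xr^{m-k}$. So, by Lemma 2.1, boundedness requires $\sigma\le1/(m-k)$ and compactness requires $\sigma<1/(m-k)$. By Lemma 2.1 and (6.3), compactness also requires that $G^0$ be coercive.

**Sufficiency in Theorem A.** Theorem B and (6.1) give $V(x,r)\ge cr^{m-k}$, with $c$ independent of $G$. Apply Corollary 2.3 and (6.3). The bound on the norm follows from Lemma 2.2, and is trivial for $q=p$.

**Sufficiency in Theorem C(1).** Let $G^0$ be coercive and $0<\sigma<1/(m-k)$. If $k=0$, apply Corollary 2.3 with $\nu=m$.

If $k\ge1$, then $\delta$ is positive and tends to infinity, so $\inf\delta>0$. By (6.1) and (6.2), Corollary 2.3 applies with $\nu=m-1$.

There remains the case $\sigma=1/(m-1)$, $q<\infty$, in which necessarily $k\ge2$. Here $\Theta(x,r)\asymp(r\,n(x,r))^{-\sigma}$. By (6.2), this is as small as we wish outside a large compact set, uniformly in $r$. On the compact set, Lemma 3.1 gives $r\,n(x,r)\ge cr^{1-k}\to\infty$ as $r\to0$. Thus $\theta(\rho)\to0$, and Theorem D applies. ∎

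## 7. The example: proof of Theorem C(2)

The example contains a $k$-sphere that shrinks exponentially fast at infinity, while the ambient manifold does not collapse.

Let $a=m-k-3\ge2k$, and put
$$M=\mathbb R^2\times\mathbb R^{a+1}\times S^k,\qquad G=SO(2)\times SO(a+1)\times SO(k+1).$$
The least orbit dimension is $k$. Let $y$ be the coordinate in $\mathbb R^2$ and $s$ the radial coordinate in $\mathbb R^{a+1}$. Define
$$\lambda(y)=\sqrt{1+|y|^2},\qquad\varepsilon=e^{-\lambda},\qquad f(z)=\frac{z+\arctan z}2,\qquad h(z)=\sqrt{\frac{1+z^2}{a+2}},$$
and
$$g=|dy|^2+ds^2+F^2g_{S^a}+H^2g_{S^k},\qquad F=\varepsilon f(s/\varepsilon),\quad H=\varepsilon h(s/\varepsilon).$$

The functions $F/s$ and $H$ are positive smooth functions of $(y,s^2)$, and $F/s=1$ at $s=0$. So $g$ is a smooth $G$-invariant metric. We have $s/2\le F\le s$ and $H\asymp\varepsilon+s$. The projection to $\mathbb R^2\times\mathbb R^{a+1}$ is therefore Lipschitz, and it is proper and equivariant. Hence $g$ is complete and $G$ is coercive.

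**The Ricci bound.** Put $z=s/\varepsilon$ and $P=1+z^2$. We have $f'=\frac12(1+P^{-1})$, $f''=-z/P^2$ and $zf'\le f\le z$. These give
$$\frac1{P^2}\le-\frac{f''}f\le\frac2{P^2},\qquad\frac{h''}h=\frac1{P^2},\qquad0\le\frac{f'h'}{fh}\le\frac1P,$$
$$\frac{1-f'^2}{f^2}\ge\frac3{4P},\qquad\frac{1-h'^2}{h^2}\ge\frac{a+1}P.$$

Let $J=\varepsilon\varphi(z)$ with $\varphi\in\{f,h\}$, and let indices $i,j$ denote $y$-derivatives. Then
$$J_i=\lambda_i\varepsilon(z\varphi'-\varphi),\qquad J_{is}=\lambda_iz\varphi'',$$
$$J_{ij}=(\lambda_{ij}-\lambda_i\lambda_j)\varepsilon(z\varphi'-\varphi)+\lambda_i\lambda_j\varepsilon z^2\varphi''.$$
The quantities $\lambda_i$, $\lambda_{ij}$, $z\varphi'/\varphi$ and $z^2\varphi''/\varphi$ are bounded. Hence
$$J_i/J=O(1),\qquad J_{ij}/J=O(1),\qquad J_{is}/J=O((\varepsilon P)^{-1}).$$

On $\{s>0\}$ the metric is a doubly warped product over the flat $(y,s)$-base, and its Ricci tensor is block diagonal. The base block is $-a\nabla^2F/F-k\nabla^2H/H$. Thus
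$$\mathrm{Ric}_{ss}\ge(a-k)(\varepsilon P)^{-2},\qquad\mathrm{Ric}_{is}=O((\varepsilon P)^{-1}),\qquad\mathrm{Ric}_{ij}=O(1).$$
Completing the square shows that this block is bounded below.

On unit vectors tangent to $S^a$, the Ricci curvature is
$$-\frac{\Delta F}F+(a-1)\frac{1-|\nabla F|^2}{F^2}-k\frac{\langle\nabla F,\nabla H\rangle}{FH}\ \ge\ \frac{\frac34(a-1)-k}{\varepsilon^2P}-C.$$
On unit vectors tangent to $S^k$, it is
$$-\frac{\Delta H}H+(k-1)\frac{1-|\nabla H|^2}{H^2}-a\frac{\langle\nabla F,\nabla H\rangle}{FH}\ \ge\ \frac{(k-2)(a+1)}{\varepsilon^2P}-C.$$
All derivatives here are taken on the base. Both numerators are nonnegative, because $k\ge2$ and $a\ge2k$. This proves (M1) on $\{s>0\}$, and by continuity everywhere.

**The volume bound.** Consider a point with $s=s_0\ge2$. Over the unit ball about its projection to $\mathbb R^{a+3}$, the metric is uniformly bi-Lipschitz to the product of the Euclidean metric and a round $k$-sphere of radius $s_0$. So unit balls about such points have volume bounded below. Every point of $M$ is within distance $2$ of such a point, and (M2) follows from Bishop–Gromov.

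**Failure of the embedding.** Take $x$ with $s=0$ and $|y|$ large, and let $r=\varepsilon(y)$. The $r$-neighbourhood of $Gx$ lies in the set $\{\,\big||y'|-|y|\big|<r,\ s<r\,\}$, on which $F,H\le Cr$. Therefore
$$V(x,r)\le C|y|\,r^{a+k+2}\le Cr^{m-1}\log(1/r).$$
If $\sigma>1/(m-1)$, then $\Theta(x,r)\to\infty$ as $|y|\to\infty$. By Lemma 2.1, (E) is not bounded. ∎

The example also shows that Theorem B fails if the sectional curvature bound in (H2) is weakened to a Ricci bound.

## References

- **[AGH]** R. Alvarado, P. Górka, P. Hajłasz, *Sobolev embedding for $M^{1,p}$ spaces is equivalent to a lower bound of the measure*, arXiv:1903.05793.
- **[AC]** M. Anderson, J. Cheeger, *$C^\alpha$-compactness for manifolds with Ricci curvature and injectivity radius bounded below*, J. Differential Geom. 35 (1992).
- **[BCLS]** D. Bakry, T. Coulhon, M. Ledoux, L. Saloff-Coste, *Sobolev inequalities in disguise*, Indiana Univ. Math. J. 44 (1995).
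- **[BK]** J. Björn, A. Kałamajska, *Poincaré inequalities and compact embeddings from Sobolev type spaces into weighted $L^q$ spaces on metric spaces*, arXiv:2011.11547.
- **[BBI]** D. Burago, Yu. Burago, S. Ivanov, *A Course in Metric Geometry*, AMS, 2001.
- **[Bu]** P. Buser, *A note on the isoperimetric constant*, Ann. Sci. École Norm. Sup. 15 (1982).
- **[CG]** J. Cheeger, D. Gromoll, *On the structure of complete manifolds of nonnegative curvature*, Ann. of Math. 96 (1972).
- **[D]** M. Dymek, *Compact embeddings of variable exponent Sobolev, Besov, and Triebel–Lizorkin spaces on metric measure spaces*, arXiv:2603.23671.
- **[FKM]** C. Farkas, A. Kristály, Á. Mester, *Compact Sobolev embeddings on non-compact manifolds via orbit expansions of isometry groups*, arXiv:2010.06282.
- **[FY]** K. Fukaya, T. Yamaguchi, *The fundamental groups of almost nonnegatively curved manifolds*, Ann. of Math. 136 (1992).
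- **[GGP]** M. Gaczkowski, P. Górka, D. Pons, *Symmetry and compact embeddings for critical exponents in metric-measure spaces*, arXiv:2002.00076.
- **[Gó]** P. Górka, *Looking for compactness in Sobolev spaces on noncompact metric spaces*, Ann. Acad. Sci. Fenn. Math. 43 (2018), 531–540.
- **[Go]** M. Goto, *On an arcwise connected subgroup of a Lie group*, Proc. Amer. Math. Soc. 20 (1969).
- **[H]** E. Hebey, *Nonlinear Analysis on Manifolds: Sobolev Spaces and Inequalities*, Courant Lecture Notes 5, 1999.
- **[HV]** E. Hebey, M. Vaugon, *Sobolev spaces in the presence of symmetries*, J. Math. Pures Appl. 76 (1997).
- **[P]** P. Papasoglu, *Uryson width and volume*, arXiv:1909.03738.
- **[ST]** L. Skrzypczak, C. Tintarev, *On compact subsets of Sobolev spaces on manifolds*, Trans. Amer. Math. Soc. 374 (2021), 3761–3777; arXiv:2003.06456.
- **[TY]** H. Tan, Z. Yang, *Improved fractional Sobolev embeddings on closed Riemannian manifolds under isometric group actions*, arXiv:2603.28451.
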